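\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pd}{pd}
\newcommand{\op}{\mathrm{o}}
\newcommand{\FP}{\mathrm{FP}}

\title[Shapiro's lemma and Artin's problem]
{Shapiro's lemma and Artin's problem\\ for skew field extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16K40; Secondary 16E40}
\keywords{Division algebra, left and right indices, twisted Calabi--Yau
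algebra, Shapiro's lemma, Hochschild homology}

\begin{document}

\begin{abstract}
Lauritzen and Thomsen proved that a twisted Calabi--Yau division algebra
is index-symmetric: if its left or right dimension over a division
subring is finite, then the two dimensions are equal. We give a short
proof of their theorem, including its homological assertions about
subalgebras. Shapiro's lemma shows that a finite index is a multiple of
the other index, and symmetry does the rest. We also give a second,
independent proof of index-symmetry, which reduces it to the equality of
row rank and column rank for a single tensor. That argument yields a
converse: an extension of twisted Calabi--Yau division algebras of the
same dimension always has finite index.
\end{abstract}

\maketitle

\section{Introduction}

A division ring $D$ is a vector space over a division subring $E$ in two
ways, so there are two indices,
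\[
 \ell=[D:E]_\ell=\dim({}_ED),\qquad r=[D:E]_r=\dim(D_E).
\]
Artin's problem asks whether they coincide. They need not. In examples
of Cohn \cite{Cohn} only one of them is finite, and in examples of
Schofield \cite{Schofield} they are finite and different.

Following Lauritzen and Thomsen \cite{LT}, we say that $D$ is
\emph{index-symmetric} if $\ell=r$ for every $E$ for which $\ell$ or $r$
is finite. For stratiform division rings, such as the Weyl skew fields,
Schofield proved that the indices are finite simultaneously
\cite[Corollary~26]{Stratiform}, but he left their equality open.
Lauritzen and Thomsen proved index-symmetry for all twisted Calabi--Yau
division algebras. This covers the Weyl skew fields in characteristic
zero and many other division rings of infinite dimension over their
centers \cite[\S8]{LT}. The purpose of this note is to give a simpler
proof of their theorem.

\subsection{Main results}

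Let $D$ be a twisted Calabi--Yau division $k$-algebra of dimension $d$,
and let $E$ be a division $k$-subalgebra with one finite index.
Theorem~\ref{thm:main} is the full statement of
\cite[Theorem~7.4]{LT}. It says that $\ell=r$, that $E$ is of type
$\FP_\infty$ as a bimodule, and that $T_n(E)=\Ext^n_{E^e}(E,E^e)$
vanishes for $n\ne d$ and is a twist of $E$ for $n=d$. Thus $E$ is
twisted Calabi--Yau as soon as $\pd_{E^e}E$ is finite. The proof, in
Sections~\ref{sec:prelim}--\ref{sec:indices}, uses only textbook
homological algebra.

The proof in \cite{LT} has three main parts: a duality formula for
general bimodules over two division algebras, an infinite iteration of
duals controlled by the integrality of their dimensions, and faithfully
flat descent \cite[\S\S4--6]{LT}. We work instead with the single dual
$D^*=\Hom(D_E,E_E)$. If $r<\infty$, Shapiro's lemma computes the
Hochschild cohomology of $E$ with coefficients in $D\otimes_kE$ and gives
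\[
 r=\ell\cdot\dim({}_ET_d(E)).
\]
This identity also occurs in \cite[Proposition~7.2]{LT}, where it is
used to determine $T_d(E)$ after the indices have been shown to be
equal. Our observation is that it already implies their equality. It
shows that $\ell\le r$, so $\ell$ is finite, and then $r\le\ell$ by
symmetry. No iteration is needed.

Section~\ref{sec:rank} is not required for Theorem~\ref{thm:main}. It
proves index-symmetry by a different method, which uses no homological
property of $E$. The top Hochschild homology of $D$ is a twisted
centralizer, so the cyclic symmetry of Hochschild homology allows one to
interchange the factors of a central tensor. We do this to the identity
endomorphism of $D\otimes_ED$ and read off the rank of the resulting
tensor from both sides. The same argument shows that an extension of
twisted Calabi--Yau division algebras has finite index exactly when the
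two Calabi--Yau dimensions agree (Corollary~\ref{cor:converse}).

The reduction in Section~\ref{sec:reduction} and the routine closing
steps in the proof of Theorem~\ref{thm:main} are taken from \cite{LT},
and we include their proofs. Our use of Shapiro's lemma is modelled on
the comparison of a duality group with a subgroup of finite index
\cite[III.6 and VIII.10]{Brown}. Yekutieli and Zhang had earlier shown
that the injective dimension of the enveloping algebra is unchanged in
an extension of division algebras that is finite on one side
\cite[Proposition~1.5(c)]{YZ}.

\section{Preliminaries}
\label{sec:prelim}

We work over an arbitrary field $k$ and write $\otimes$ for $\otimes_k$.
Bimodules are $k$-central, so an $(A,B)$-bimodule is a left
$A\otimes B^\op$-module, and $A^e=A\otimes A^\op$. Let $A$ and $B$ be
division $k$-algebras. For a left $A$-space $U$ and a right $B$-space
$V$, we give $U\otimes V$ the action $a(u\otimes v)b=au\otimes vb$. It
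is a free bimodule of rank $\dim U\cdot\dim V$.

Put $H^n(A,X)=\Ext^n_{A^e}(A,X)$ and $T_n(A)=H^n(A,A\otimes A)$. The
latter is an $A$-bimodule, in which $\xi\mapsto a\xi b$ is induced by
the endomorphism $x\otimes y\mapsto xb\otimes ay$ of $A\otimes A$. Its
left and right dimensions, as cardinals, are denoted by $p_n(A)$ and
$q_n(A)$.

A module is of type $\FP_n$ if some projective resolution of it is
finitely generated in degrees at most $n$, and of type $\FP_\infty$ if
some projective resolution is finitely generated in each degree. The
second condition holds if and only if the first holds for all $n$
\cite[VIII, Proposition~4.5]{Brown}. For an algebra $A$, these terms
refer to the $A^e$-module $A$.

We call $A$ \emph{homologically smooth} if it has a resolution of finite
length by finitely generated projective $A^e$-modules. It is
\emph{twisted Calabi--Yau of dimension $d$} if moreover $T_n(A)=0$ for
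$n\ne d$ and $T_d(A)\cong A_\nu$ for some $k$-algebra automorphism
$\nu$. The subscript means that $a$ acts on the right as $\nu(a)$.

An $A$-bimodule $T$ is isomorphic to some $A_\nu$ precisely when it is
one-dimensional on both sides. Indeed, if $T=At=tA$ with $t\ne0$, then
$ta=\nu(a)t$ defines an automorphism $\nu$, and $a\mapsto at$ is an
isomorphism $A_\nu\to T$. The converse is clear. The condition on the
bimodules $T_n(A)$ is therefore equivalent to
\begin{equation}
\label{eq:CY}
 p_n(A)=q_n(A)=\delta_{nd}\qquad(n\ge0).
\end{equation}
Passing to opposite algebras interchanges $\ell$ with $r$ and $p_n$ with
$q_n$. It preserves type $\FP_\infty$ and homological smoothness, and
hence the twisted Calabi--Yau property. This is what we mean by
\emph{symmetry}.

\begin{lemma}
\label{lem:free}
Let $A$ be a division $k$-algebra of type $\FP_\infty$. There is an
isomorphism
\[
 V\otimes_AT_n(A)\otimes_AU\cong H^n(A,U\otimes V),
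\]
natural in the left $A$-space $U$ and the right $A$-space $V$.
\end{lemma}

\begin{proof}
Send $v\otimes\xi\otimes u$ to the image of $\xi$ under the map induced
by $A\otimes A\to U\otimes V$, $x\otimes y\mapsto xu\otimes vy$. This is
well defined and natural, and it is bijective for $U=V=A$. Both sides
commute with direct sums, since $A$ is of type $\FP_\infty$, and $U$ and
$V$ are direct sums of copies of $A$.
\end{proof}

\section{Reduction to subalgebras}
\label{sec:reduction}

The definition of index-symmetry allows subrings that do not contain
$k$. They are dealt with as in \cite[Lemma~3.2 and Proposition~3.3]{LT}.

\begin{lemma}
\label{lem:reduction}
Let $D$ be a division $k$-algebra. If $\ell=r$ for every division
$k$-subalgebra with one finite index, then $D$ is index-symmetric.
\end{lemma}

\begin{proof}
Let $E$ be a division subring with, say, $[D:E]_r<\infty$, and let $F$
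be the $k$-span of $E$. Then $F$ is a domain of finite right dimension
over $E$. Left multiplication by a nonzero element of $F$ is therefore
bijective on $F$, so $F$ is a division $k$-algebra. The elements of $k$
span $F$ over $E$ on both sides. Being central, they satisfy the same
linear relations on both sides, so $[F:E]_\ell=[F:E]_r$. By hypothesis
$[D:F]_\ell=[D:F]_r$. Multiplying these equalities gives
$[D:E]_\ell=[D:E]_r$.
\end{proof}

\section{Coinduction along a finite extension}
\label{sec:coinduction}

In this section $E\subseteq D$ are division $k$-algebras, $r<\infty$,
and $D$ is of type $\FP_\infty$. Fix a resolution $P_\bullet\to D$ by
finitely generated projective $D$-bimodules. The dual
$D^*=\Hom(D_E,E_E)$ is an $(E,D)$-bimodule by
$(e\lambda a)(x)=e\lambda(ax)$, and its left dimension is $r$.

\begin{lemma}
\label{lem:FP}
Every $E$-bimodule $X$ of finite left dimension is of type $\FP_\infty$
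over $E^e$. In particular, $E$ is of type $\FP_\infty$.
\end{lemma}

\begin{proof}
The $(E,D)$-bimodule $Y=X\otimes_ED^*$ has finite left dimension. Hence
$Y\otimes_D(D\otimes D)=Y\otimes D$ is a free $E$-bimodule of finite
rank, and $Y\otimes_DP_\bullet$ is a resolution of $Y$ by finitely
generated projective $E$-bimodules. Evaluation at $1$ is a surjection of
$E$-bimodules $D^*\to E$. It gives an exact sequence
\[
 0\longrightarrow K\longrightarrow Y\longrightarrow X\longrightarrow0
\]
in which $K$ again has finite left dimension. If $K$ is of type $\FP_n$,
the mapping cone of a lift of $K\to Y$ to resolutions shows that $X$ is
of type $\FP_{n+1}$. All bimodules of finite left dimension are of type
$\FP_0$, so by induction they are all of type $\FP_n$ for every $n$.
\end{proof}

\begin{proposition}
\label{prop:shapiro}
For every $n\ge0$ there is an isomorphism of $(E,D)$-bimodules
\begin{equation}
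\label{eq:iso}
 T_n(E)\otimes_ED\cong D^*\otimes_DT_n(D).
\end{equation}
Consequently $p_n(E)\,\ell=r\,p_n(D)$.
\end{proposition}

\begin{proof}
We first recall Shapiro's lemma. For a $(D,E)$-bimodule $X$, make
$\Hom(D_E,X_E)$ a $D$-bimodule by $(afb)(x)=af(bx)$. Then, naturally in
$X$,
\begin{equation}
\label{eq:shapiro}
 H^n(E,X)\cong\Ext^n_{D\otimes E^\op}(D,X)
 \cong H^n\bigl(D,\Hom(D_E,X_E)\bigr).
\end{equation}
Indeed, if $Q_\bullet\to E$ is a free $E$-bimodule resolution, then both
$D\otimes_EQ_\bullet$ and $P_\bullet$ are projective resolutions of the
$(D,E)$-bimodule $D$. The tensor--Hom adjunction, applied to each, gives
the two isomorphisms.

Take $X=D\otimes E$. Since $r<\infty$, we have
$\Hom(D_E,X_E)\cong D\otimes D^*$. By Lemma~\ref{lem:FP},
Lemma~\ref{lem:free} applies to $E$ as well as to $D$, so
\[
 T_n(E)\otimes_ED\cong H^n(E,D\otimes E)
 \cong H^n(D,D\otimes D^*)\cong D^*\otimes_DT_n(D).
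\]
On the two middle terms let $e\in E$ and $a\in D$ act through the
endomorphism $x\otimes y\mapsto xa\otimes ey$ of the coefficients. By
naturality, all three maps are then isomorphisms of $(E,D)$-bimodules.

As a left $E$-space, the left side of \eqref{eq:iso} is a sum of $\ell$
copies of $T_n(E)$, and the right side is a sum of $p_n(D)$ copies of
$D^*$. This gives the last assertion.
\end{proof}

\section{Equality of the indices}
\label{sec:indices}

\begin{theorem}[Lauritzen--Thomsen]
\label{thm:main}
Suppose that the division $k$-algebra $D$ is twisted Calabi--Yau of
dimension $d$. For every division $k$-subalgebra $E$ such that
$[D:E]_\ell$ or $[D:E]_r$ is finite, the following hold.
\begin{enumerate}
\item $[D:E]_\ell=[D:E]_r<\infty$.
\item $E$ is of type $\FP_\infty$ as a bimodule.
\item $T_n(E)=0$ for $n\ne d$, and $T_d(E)\cong E_\tau$ as a bimodule
for some $k$-algebra automorphism $\tau$ of $E$.
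\item If $\pd_{E^e}E<\infty$, then $E$ is twisted Calabi--Yau of
dimension $d$.
\end{enumerate}
Moreover, $D$ is index-symmetric.
\end{theorem}

\begin{proof}
By symmetry we may assume $r<\infty$. Lemma~\ref{lem:FP} gives (2), and
Proposition~\ref{prop:shapiro} gives
\[
 p_n(E)\,\ell=r\,\delta_{nd}.
\]
Taking $n=d$ shows that $\ell\le r$. In particular $\ell$ is finite, so
the proposition also applies to $E^\op\subseteq D^\op$ and gives
\[
 q_n(E)\,r=\ell\,\delta_{nd}.
\]
Thus $r\le\ell$, which proves (1). The two identities now read
$p_n(E)=q_n(E)=\delta_{nd}$, which is (3) by \eqref{eq:CY}.

Suppose $m=\pd_{E^e}E$ is finite. In a resolution of $E$ by finitely
generated projective bimodules, the $m$th syzygy is finitely generated
and projective. Truncating there shows that $E$ is homologically smooth,
and (4) follows from (3). The final assertion follows from (1) and
Lemma~\ref{lem:reduction}.
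\end{proof}

\begin{remark}
The iteration can also be avoided in the more general
\cite[Theorem~7.3]{LT}. There $D$ is of type $\FP_\infty$, and $p_i(D)$
and $q_j(D)$ are finite and nonzero for some $i$ and $j$. Say
$r<\infty$. Then $p_i(E)\ell=rp_i(D)$ shows that $\ell<\infty$, so
$q_j(E)r=\ell q_j(D)$ holds as well. Comparing right dimensions in
\eqref{eq:iso} gives $q_j(E)\ge q_j(D)$, whence $r\le\ell$. By symmetry
$\ell=r$, and cancelling this integer gives $p_n(E)=p_n(D)$ and
$q_n(E)=q_n(D)$ for all $n$. We do not reprove
\cite[Theorem~7.1]{LT}, in which finiteness of an Ext dimension is
assumed on one side only.
\end{remark}

\section{Row rank and column rank}
\label{sec:rank}

This section is independent of Sections~\ref{sec:coinduction}
and~\ref{sec:indices}, apart from the easy implication in
Corollary~\ref{cor:converse}. Let $A$ and $B$ be twisted Calabi--Yau
division $k$-algebras of the same dimension $d$, with
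$T_d(A)\cong A_\nu$ and $T_d(B)\cong B_\mu$. For an $A$-bimodule $X$ put
\[
 Z_A(X)=\{x\in X: xa=\nu(a)x\text{ for all }a\in A\}
 \cong\Hom_{A^e}(A_\nu,X),
\]
and define $Z_B$ in the same way using $\mu$.

The next lemma combines two known facts: Van den Bergh's duality
\cite{VdB} in top degree, and the cyclic symmetry of Hochschild
homology, which is a case of the associativity formulas in
\cite[Chapter~IX]{CE}.

\begin{lemma}
\label{lem:flip}
There is an isomorphism $Z_A(M\otimes_BN)\cong Z_B(N\otimes_AM)$,
natural in the $(A,B)$-bimodule $M$ and the $(B,A)$-bimodule $N$.
\end{lemma}

\begin{proof}
Let $P_\bullet\to A$ be a resolution of least length $m$ by finitely
generated projective bimodules, and put $P_j^\vee=\Hom_{A^e}(P_j,A^e)$.
If $m>d$, then $P_{m-1}^\vee\to P_m^\vee$ is onto, so $P_m\to P_{m-1}$
is split injective and the resolution can be shortened. Hence $m=d$, and
$P_{d-1}^\vee\to P_d^\vee$ has cokernel $A_\nu$. Since
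$X\otimes_{A^e}P_j\cong\Hom(P_j^\vee,X)$, with $\Hom$ taken in right
$A^e$-modules, we get a natural isomorphism
\[
 H_d(X\otimes_{A^e}P_\bullet)\cong Z_A(X).
\]
The same holds for a resolution $Q_\bullet\to B$.

Put $C=A\otimes B^\op$. As $M$ is free on each side, both
$P_\bullet\otimes_AM$ and $M\otimes_BQ_\bullet$ are projective
$C$-resolutions of $M$. Applying $N\otimes_C-$ to them gives
$(M\otimes_BN)\otimes_{A^e}P_\bullet$ and
$(N\otimes_AM)\otimes_{B^e}Q_\bullet$. So both spaces in the statement
are naturally isomorphic to $\Tor^C_d(N,M)$.
\end{proof}

We now use the fact that the factors of a central tensor span
sub-bimodules. This device is familiar from the proof that a separable
algebra over a field is finite-dimensional (cf.\ \cite{RZ}).

\begin{proposition}
\label{prop:rank}
Let $M$ be an $(A,B)$-bimodule with $\dim(M_B)<\infty$, and give
$M^*=\Hom(M_B,B_B)$ the action $(bfa)(x)=bf(ax)$. Then
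\[
 \dim({}_AM)=\dim(M^*_A)<\infty.
\]
\end{proposition}

\begin{proof}
Let $c\in M\otimes_BM^*\cong\End(M_B)$ correspond to the identity. It
commutes with $A$. Hence $c\in Z_A(M\otimes_BN)$, where $N=(M^*)_\nu$.
Let $z\in Z_B(N\otimes_AM)$ be its image under Lemma~\ref{lem:flip}, and
write
\[
 z=\sum_{i=1}^sn_i\otimes m_i
\]
with $s$ minimal. Then the $n_i$ are a basis of a right $A$-subspace
$N_0\subseteq N$, and the $m_i$ are a basis of a left $A$-subspace
$M_0\subseteq M$. For $b\in B$ we have
\[
 \sum_in_i\otimes m_ib=\sum_i\mu(b)n_i\otimes m_i.
\]
Reducing the second factors modulo $M_0$ gives $m_ib\in M_0$. Reducing
the first factors modulo $N_0$ gives $\mu(b)n_i\in N_0$. Thus $M_0$ and
$N_0$ are sub-bimodules, and $z\in Z_B(N_0\otimes_AM_0)$.

By naturality, $c=\sum_ju_j\otimes f_j$ with $u_j\in M_0$ and
$f_j\in N_0$. Since $c$ is the identity, $x=\sum_ju_jf_j(x)$ for all
$x\in M$, and $f=\sum_jf(u_j)f_j$ for all $f\in M^*$. Hence $M_0=M$ and
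$N_0=N$, and both have dimension $s$ over $A$. The twist by $\nu$ does
not change the dimension.
\end{proof}

\begin{proof}[Second proof of index-symmetry]
Let $D$ be twisted Calabi--Yau, and let $E$ be a division $k$-subalgebra
with, say, $r<\infty$. Take $A=B=D$ and $M=D\otimes_ED$, which has left
dimension $\ell$ and right dimension $r$. As a right $D$-space,
$M^*\cong\Hom(D_E,D_E)$ is a sum of $r$ copies of the nonzero space
$\Hom(D_E,E_E)$. Proposition~\ref{prop:rank} therefore gives
$r\le\ell<\infty$. By symmetry $\ell\le r$, and
Lemma~\ref{lem:reduction} completes the proof.
\end{proof}

\begin{corollary}
\label{cor:converse}
Let $E\subseteq D$ be twisted Calabi--Yau division $k$-algebras. Then
$[D:E]_\ell=[D:E]_r<\infty$ if and only if $E$ and $D$ have the same
Calabi--Yau dimension.
\end{corollary}

\begin{proof}
If the dimensions agree, apply Proposition~\ref{prop:rank} to
$M={}_ED_D$, for which $M^*\cong{}_DD_E$. The other implication is
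Theorem~\ref{thm:main}(3).
\end{proof}

In particular, the image of any $k$-algebra endomorphism of a twisted
Calabi--Yau division algebra has finite and equal indices. For the first
Weyl skew field in characteristic zero, the finiteness is due to
Schofield \cite[Corollary~35]{Stratiform} and the equality to Lauritzen
and Thomsen \cite[Corollary~8.12]{LT}. The corollary is an analogue of
Strebel's theorem that a subgroup of infinite index in a Poincar\'e
duality group has smaller cohomological dimension \cite{Strebel}.

\section*{Declaration of AI use}

The arguments and the text of this note were produced by an AI language
model.

\begin{thebibliography}{99}

\bibitem{Brown}
K.~S. Brown,
\emph{Cohomology of Groups},
Graduate Texts in Mathematics \textbf{87}, Springer, New York, 1982.

\bibitem{CE}
H. Cartan and S. Eilenberg,
\emph{Homological Algebra},
Princeton University Press, Princeton, NJ, 1956.

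\bibitem{Cohn}
P.~M. Cohn,
\emph{Quadratic extensions of skew fields},
Proc. London Math. Soc. (3) \textbf{11} (1961), 531--556.

\bibitem{LT}
N. Lauritzen and J.~F. Thomsen,
\emph{Bimodule duality and Artin's problem for skew field extensions},
preprint, 2026, arXiv:2610.15469.

\bibitem{RZ}
A. Rosenberg and D. Zelinsky,
\emph{Cohomology of infinite algebras},
Trans. Amer. Math. Soc. \textbf{82} (1956), 85--98.

\bibitem{Schofield}
A.~H. Schofield,
\emph{Artin's problem for skew field extensions},
Math. Proc. Cambridge Philos. Soc. \textbf{97} (1985), 1--6.

\bibitem{Stratiform}
A.~H. Schofield,
\emph{Stratiform simple Artinian rings},
Proc. London Math. Soc. (3) \textbf{53} (1986), 267--287.

\bibitem{Strebel}
R. Strebel,
\emph{A remark on subgroups of infinite index in Poincar\'e duality
groups},
Comment. Math. Helv. \textbf{52} (1977), 317--324.

\bibitem{VdB}
M. Van den Bergh,
\emph{A relation between Hochschild homology and cohomology for
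Gorenstein rings},
Proc. Amer. Math. Soc. \textbf{126} (1998), 1345--1348.

\bibitem{YZ}
A. Yekutieli and J.~J. Zhang,
\emph{Homological transcendence degree},
Proc. London Math. Soc. (3) \textbf{93} (2006), 105--137.

\end{thebibliography}
\end{document}
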